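# Sustaining oscillator networks without knowing their frequencies or links: an optimal substitution theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that one reservoir computer can stand in for a few failed Kuramoto oscillators, provided that their natural frequencies and neighbors are supplied. We prove that neither is needed. A fixed bank of nonlinear units, with a maximum-entropy readout fitted to one noisy record, can substitute any set of oscillators in any directed, weighted network of $N$ oscillators whose total coupling per node is at most $K$. The record need not be ergodic or rich enough to identify the network. For one failure and sufficiently small measurement error, the order parameter is sustained within $\delta$ for a period $T$ at all failure times outside a set of total length $O(e^{4KT}\ln N/K\delta^2)$. When the healthy oscillators may be externally forced, we show that no scheme improves this bound by more than a constant factor. On undirected networks, substituting all $N$ oscillators still costs only a factor $\ln N$. We also bound the machine size independently of $N$, and relate the horizon to the actual instability of the network.

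## I. Introduction

A reservoir computer (RC) passes its input through fixed nonlinear units and trains only a linear readout [1,2]. With a channel for a system parameter, one RC can emulate a family of systems [3]. With one RC per node, a network of oscillators can be forecast [4].

Luo *et al.* [5] combined these ideas to repair a network. In their simulations of 130 globally coupled Kuramoto oscillators, one RC of 1000 nodes replaces any single oscillator and sustains the order parameter for about five Lyapunov times on average. With four replacements, the horizon falls to about one Lyapunov time. The machine must be given the frequency and neighbors of its target, which the authors identify as an inherent limitation of their scheme. Later numerical studies extended substitution to heterogeneous networks [6] and built modular digital twins of coupled oscillators [7]. To our knowledge, no guarantee or fundamental limit has been proved for this task.

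The missing information could be obtained by reconstructing the network [8], but a record need not determine it. A phase-locked record, for example, gives only one equation per oscillator. Prasse and Van Mieghem observed that a wrongly inferred network can still predict well [9]. Guarantees for learning from one trajectory commonly assume stability or ergodicity [10,11]. Online learning avoids these assumptions: it gives prediction bounds logarithmic in the dimension [12,13], with counterparts in adaptive control [14], and finite mistake bounds for controllers based on data-consistent models [15]. Those learners, however, keep receiving corrections. A substitute receives none after the failure, and its errors feed back through the network.

We therefore ask: *How much observation is needed to substitute failed oscillators whose frequencies, neighbors and coupling functions are all unknown?* For one failure, we determine the worst-case answer up to a constant factor. Our upper bounds hold for any number of failures. Section II gives the model and Sec. III the machine. Section IV contains the theorems and proofs, and Sec. V discusses their scope.

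## II. Model

We consider

$$
\dot\theta_i=\omega_i+h_i(t)+\sum_{j\ne i}\Gamma_{ij}(\theta_j-\theta_i),\qquad
\Gamma_{ij}(x)=\sum_{m=1}^M\frac{a_{ijm}\sin mx+b_{ijm}\cos mx}{m},
\tag{1}
$$

with phases lifted to the real line. The strength of a link is $k_{ij}=\sum_m(|a_{ijm}|+|b_{ijm}|)$, with $k_{ii}=0$. We assume known positive bounds

$$
\sum_j k_{ij}\le K,\qquad |\omega_i|\le\Omega,
$$

and write $V=(K^2+\Omega^2)^{1/2}$. The initial phases are arbitrary, and the forcings $h_i$ are unknown bounded measurable functions. The model of Ref. [5] is the case $\Gamma_{ij}(x)=(K/N)\sin x$, $h_i=0$.

The collective state is measured by the order parameter $R=N^{-1}|\sum_je^{\mathrm i\theta_j}|$. At time $t$, a given set $F$ of $n$ oscillators fails and is replaced. The healthy oscillators keep their equations and forcings, but receive the phases of the substitutes. Hats denote the repaired system, and $\theta$ denotes the orbit that would have occurred without the failure.

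The *sustaining horizon* is the time until $|\hat R-R|$ first exceeds $\delta$. Given $T>0$, the failure time $t$ is *bad* if this happens within $[t,t+T]$. Bad times cannot be excluded altogether, since the network may do something new just after the failure. We will bound their total length on $[0,\infty)$.

## III. Method

As in next-generation RC [2], the reservoir is a fixed bank of explicit units, here memoryless:

$$
\mathcal G=\{0\}\cup\{\pm m^{-1}\sin mx,\ \pm m^{-1}\cos mx:\ 1\le m\le M\}.
$$

Every $g\in\mathcal G$ satisfies $|g|\le1$, $|g'|\le1$ and $|g''|\le M$. The substitute for oscillator $i$ obeys $\dot{\hat\theta}_i=f_i(\hat\theta;w)$, where

$$
f_i(x;w)=\nu_i+K\sum_{j\ne i}\sum_{g\in\mathcal G}p_i(j,g)\,g(x_j-x_i).
\tag{2}
$$

The readout $w=(\nu_i,p_i)_{i\in F}$ consists of numbers $|\nu_i|\le\Omega$ and probability vectors $p_i$ with $d=(N-1)(4M+1)$ entries. Its link strengths are $\hat k_{ij}=K\sum_{g\ne0}p_i(j,g)$. Putting unused weight on the zero unit gives a readout $w^*$ that represents the true frequencies and couplings, with $\hat k_{ij}=k_{ij}$.

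The record consists of measured phases $\tilde\theta(s)$ and velocities $v_i(s)$, with

$$
|\tilde\theta_j-\theta_j|\le\sigma\quad(\text{all }j),\qquad |v_i-\dot\theta_i|\le K\sigma\quad(i\in F).
$$

The errors are otherwise arbitrary measurable functions. Sampled phases and their finite differences fit this description, with the discretization error included in $\sigma$. For $i\in F$ we require $|h_i|\le K\sigma$.

In the training phase, we start from a compact convex set $\mathcal W$ of readouts containing $w^*$, and keep those that agree with the record:

$$
\mathcal W(t)=\{w\in\mathcal W:\ |f_i(\tilde\theta(s);w)-v_i(s)|\le4K\sigma\ \text{ for } i\in F,\ 0\le s\le t\}.
\tag{3}
$$

The trained readout $w(t)$ is the unique minimizer over $\mathcal W(t)$ of

$$
\Phi(w)=\sum_{i\in F}\Big[\frac{\nu_i^2}{2\Omega^2}+\sum_{j,g}p_i(j,g)\ln\big(d\,p_i(j,g)\big)\Big].
\tag{4}
$$

This convex program combines set-membership estimation [16] with entropic projection [17]. Each bracket lies between $0$ and $\ln d+\tfrac12\le\ell$, where

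$$
\ell=\ln(9MN).
$$

In the application phase, the readout is frozen at $w(t)$ and each substitute starts from $\tilde\theta_i(t)$.

Replacing $\tilde\theta$ by $\theta$ changes $f_i$ by at most $2K\sigma$. Hence $w^*\in\mathcal W(t)$, and every $w\in\mathcal W(t)$ satisfies

$$
|f_i(\theta(s);w)-\dot\theta_i(s)|\le7K\sigma\qquad(i\in F,\ s\le t).
\tag{5}
$$

## IV. Results

### A. Machine settings and basic estimates

We treat three settings together.

**(a) Unknown network.** All readouts of the form (2) are allowed.

**(b) Unknown network with bounded output.** We also assume $\sum_ik_{ij}\le K$ for every $j$, which is automatic when $k_{ij}=k_{ji}$. We restrict $\mathcal W$ by $\sum_{i\in F}\hat k_{ij}\le K$ and divide $\Phi$ by $N$.

**(c) Known frequencies and links.** This is the information used in Ref. [5]. Here $\Gamma_{ij}=A_{ij}\Gamma$, where the $\omega_i$ and $A_{ij}$ are known, $\sum_j|A_{ij}|\le K$, and $\Gamma$ is an unknown convex combination of units. All substitutes share one probability vector $w=p$ on $\mathcal G$:

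$$
f_i=\omega_i+\sum_jA_{ij}\sum_gp(g)g(x_j-x_i),\qquad \Phi=\sum_gp(g)\ln\big[(4M+1)p(g)\big].
$$

Equations (3) and (5) apply in each setting, and $0\le\Phi\le S$. The table defines $S$, the norm for phase errors, and a rate $\lambda$.

| Setting | Norm | $\lambda$ | $S$ |
|---|---|---|---|
| (a) | maximum | $2K$ | $n\ell$ |
| (b) | root mean square | $(1+\sqrt2)K$ | $n\ell/N$ |
| (c) | maximum | $2K$ | $\ln(4M+1)$ |

In both norms, $|\hat R-R|\le\|\hat\theta-\theta\|$. We regard $f$ as an $N$-vector that vanishes outside $F$.

The analysis compares $w(t)$ with the readout $w(t+u)$ that would have been learned had there been no failure. Put

$$
\phi(t)=\Phi(w(t)),\qquad \Delta(t,u)=\phi(t+u)-\phi(t).
$$

The sets $\mathcal W(t)$ shrink, so $\phi$ is nondecreasing. The first lemma shows that a large future error forces $\phi$ to increase.

**Lemma 1.** *Let $r_i(u)=f_i(\theta(t+u);w(t))-\dot\theta_i(t+u)$ for $i\in F$, and $r_i=0$ otherwise. Then*

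$$
\|r(u)\|\le7K\sigma+V\sqrt{2\Delta(t,u)}.
\tag{6}
$$

*Proof.* Consider (a), and write $w=w(t)$, $w'=w(t+u)$ and

$$
D_i^2=(\nu_i-\nu_i')^2/\Omega^2+\|p_i-p_i'\|_1^2 .
$$

Pinsker's inequality [18] says that relative entropy is at least half the squared $\ell_1$ distance. Apply it to $p_i$ and to $p_i'$, each relative to $(1-\epsilon)p_i+\epsilon p'_i$, where $0<\epsilon<1$. This gives

$$
\Phi\big((1-\epsilon)w+\epsilon w'\big)\le(1-\epsilon)\Phi(w)+\epsilon\Phi(w')-\tfrac12\epsilon(1-\epsilon)\sum_iD_i^2 .
$$

The mixture lies in $\mathcal W(t)$, so the left side is at least $\Phi(w)$. Dividing by $\epsilon$ and letting $\epsilon\to0$ yields

$$
\sum_{i\in F}D_i^2\le2\Delta(t,u).
\tag{7}
$$

For every $x$, the Cauchy–Schwarz inequality gives

$$
|f_i(x;w)-f_i(x;w')|\le|\nu_i-\nu_i'|+K\|p_i-p_i'\|_1\le VD_i .
$$

Thus $\|f(x;w)-f(x;w')\|\le V\sqrt{2\Delta}$. The same bound holds in (b), where the left side of (7) is divided by $N$. It also holds in (c), where (7) becomes $\|p-p'\|_1^2\le2\Delta$. Now apply (5) to $w'$ at time $t+u$. ∎

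**Lemma 2.** *For any $\lambda>0$, let*

$$
X(t)=V\int_0^Te^{\lambda(T-u)}\sqrt{2\Delta(t,u)}\,du .
$$

*Then $X(t)\to0$ as $t\to\infty$, and*

$$
\int_0^\infty X(t)^2dt\le\frac{\pi V^2S}{2\lambda^3}\,e^{2\lambda T}.
\tag{8}
$$

*Proof.* The function $\phi$ is monotone and bounded, which gives the limit. For every $L$,

$$
\int_0^L\Delta(t,u)\,dt=\int_L^{L+u}\phi-\int_0^u\phi\le uS .
\tag{9}
$$

By Minkowski's integral inequality,

$$
\|X\|_{L^2}\le V\sqrt{2S}\,e^{\lambda T}\int_0^\infty e^{-\lambda u}\sqrt u\,du .
$$

The last integral equals $\sqrt\pi/(2\lambda^{3/2})$. ∎

### B. Substituting any set of oscillators

**Theorem 1.** *In any of the three settings, suppose that $9\sigma e^{\lambda T}\le\delta$. For every network, orbit, record and set $F$, there is a bounded set $B\subset[0,\infty)$ of length*

$$
|B|\le\Big(1+\frac{\Omega^2}{K^2}\Big)\frac{S\,e^{2\lambda T}}{K\delta^2}
\tag{10}
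$$

*such that a failure at any $t\notin B$ gives $\|\hat\theta-\theta\|<\delta$, and hence $|\hat R-R|<\delta$, throughout $[t,t+T]$.*

*Proof.* Let $\bar k$ be the matrix of link strengths of the repaired system. Displacing the phases by a vector $e$ changes component $i$ of the repaired vector field by at most $K|e_i|+\sum_j\bar k_{ij}|e_j|$.

The row sums of $\bar k$ are at most $K$. In (b), its column sums are at most $2K$, so its spectral norm is at most $\sqrt{K\cdot2K}$. The repaired field is therefore $\lambda$-Lipschitz in each setting.

Put $e(u)=\hat\theta(t+u)-\theta(t+u)$, so that $\|e(0)\|\le\sigma$. The original orbit solves the repaired equations up to the residual $r$. For $u\le T$, Grönwall's inequality and Lemma 1 give

$$
\|e(u)\|\le\sigma e^{\lambda u}+\int_0^ue^{\lambda(u-s)}\|r(s)\|\,ds
\le\Big(1+\frac{7K}{\lambda}\Big)\sigma e^{\lambda T}+X(t).
\tag{11}
$$

Since $\lambda\ge2K$, the first term on the right is at most $\delta/2$. Take $B=\{t:X(t)\ge\delta/2\}$. By Lemma 2, this set is bounded and has length at most $2\pi V^2Se^{2\lambda T}/(\lambda^3\delta^2)$. Finally, $2\pi/\lambda^3\le K^{-3}$. ∎

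The machine does not depend on $T$ or $\delta$. Suppose that the failure time is uniform on $[0,L]$. By Theorem 1, with probability at least $1-\gamma$ the horizon is at least

$$
\min\Big\{\frac1{2\lambda}\ln\frac{\gamma K^3\delta^2L}{V^2S},\ \ \frac1\lambda\ln\frac{\delta}{9\sigma}\Big\}.
\tag{12}
$$

In (b), an observation period proportional to $\ln N$ thus suffices to replace every oscillator, although each may have $N-1$ unknown links. In (c), the guarantee for the single shared readout depends on neither $n$ nor $N$.

The readout (2) may use all $d$ features. Maurey's sampling argument [19] reduces it to a size independent of $N$.

**Corollary.** *In setting (a) of Theorem 1, let $t\notin B$. Replace each $p_i$ by the empirical distribution of*

$$
q\ge\frac{e^{4KT}\ln(2n)}{2\gamma^2\delta^2}
$$

*independent draws from it. Each substitute then has at most $q$ units and reads at most $q$ other oscillators. With probability at least $1-\gamma$, all phase errors remain below $2\delta$ on $[t,t+T]$.*

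*Proof.* The repaired field is still $2K$-Lipschitz. The original orbit is independent of the draws. Along it, sampling adds to $r_i(u)$ a centered average $\zeta_i(u)$ of $q$ independent variables in $[-K,K]$. Hoeffding's lemma gives $\mathbb E\max_i|\zeta_i(u)|\le K\sqrt{2\ln(2n)/q}$.

The bound (11) increases by $\int_0^Te^{2K(T-u)}\max_i|\zeta_i(u)|\,du$, whose mean is at most $e^{2KT}\sqrt{\ln(2n)/(2q)}\le\gamma\delta$. Markov's inequality finishes the proof. ∎

### C. Optimality for one oscillator

By a *scheme* we mean any measurable causal rule, possibly randomized, that generates the substitute's phase from the record and from the subsequent motion of the healthy oscillators. We require only that it determine a unique repaired evolution. This includes RCs of every size and architecture.

**Theorem 2.** *There are absolute constants $c,\delta_0>0$ with the following property. Let $KT\ge3$, $0<\delta\le\delta_0$ and $N\ge e^{8KT}/\delta^4$. For every scheme, there is a network (1) with sine coupling, $\omega_i=0$, $|h_i|\le6K$ and $n=1$ on which, even with an exact record, the bad failure times have expected total length at least*

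$$
c\,\frac{e^{4KT}\ln N}{K\delta^2}.
\tag{13}
$$

For $M=1$ and $\Omega\le K$, the bounds (10) and (13) agree up to an absolute constant, simultaneously in $N$, $K$, $T$ and $\delta$.

*Proof.* Rescale time so that $K=1$, and put $\tau=T-1\ge2$. We build a network that reveals one new linear combination of its weights at a time, and amplifies it at the maximal rate.

*Step 1: the network.* Let $c_1=e^{-5}/3200$ and $\delta_0=c_1^2/24$. Let $P$ be the largest power of $4$ with $\sqrt P\le c_1e^{2\tau}/\delta$, and let $m=\lfloor\log_2(N/(2P))\rfloor$. Since $P\le\sqrt N/4$,

$$
\sqrt P>\frac{c_1e^{2\tau}}{2\delta},\qquad m\ge\tfrac12\log_2N .
\tag{14}
$$

The oscillator that fails is labeled $0$. There are $N_1=P2^m\in(N/4,N/2]$ *leaves*, labeled $j=(a,\varepsilon)$ with $a\in\{1,\dots,P\}$ and $\varepsilon\in\{\pm1\}^m$. The other $N_2=N-1-N_1\ge N/4$ oscillators are uncoupled *references*, with $\dot\theta_j=h_j$. Oscillator $0$ and the leaves obey

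$$
\dot\theta_0=\sum_j\mu_j\sin(\theta_j-\theta_0),\qquad
\dot\theta_j=h_j+\sin(\theta_0-\theta_j),\qquad
\mu_{(a,\varepsilon)}=\frac1P\prod_{l=1}^m\frac{1+\varepsilon_l\beta_{al}}2 .
$$

The weights are nonnegative and sum to one. We draw the hidden parameters $\beta_{al}$ independently and uniformly from $[-1,1]$.

A *rest state* has all leaves at $\theta_0+\pi$ and all references at $\theta_0+\pi/2$, modulo $2\pi$. It is an equilibrium when $h=0$. The orbit starts in the rest state with $\theta_0=0$.

*Step 2: the forcing.* Let $H$ be a $P\times P$ Hadamard matrix. Time is divided into $Q=Pm$ blocks of length $T+1$, one for each pair $(b,l)$ with $b\le P$ and $l\le m$. In the $k$th block, with pair $(b,l)$, leaf $j=(a,\varepsilon)$ is given the sign $\chi_j=H_{ba}\varepsilon_l$. Half of the leaves have each sign, and

$$
z_k:=\sum_j\mu_j\chi_j=\frac1P\sum_aH_{ba}\beta_{al}.
$$

Each block has three stages.

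1. *Idle*, of length $1$. No forcing is applied.
2. *Test*, with local time $u\in[0,\tau]$. The references are unforced. The leaves receive $h_j=\chi_j(\dot\alpha-\sin\alpha)$, where $\alpha(u)=\sin^2\pi u$ for $u\le1$ and $\alpha=0$ afterwards.
3. *Reset*, of length $1$. The forcing moves each difference $\theta_j-\theta_0$ of the original orbit to its rest value, at a constant speed of at most $\pi$. This needs $|h_j|\le\pi+2<6$.

After the last block, $h=0$. For each $\beta$, this defines the forcing as a fixed function of time.

Within a block, leaves of equal sign coincide modulo $2\pi$, so the weights enter only through $z_k$. By induction, the orbit and forcing up to the end of block $k$ depend only on $z_1,\dots,z_k$. The forcing up to the end of its test stage depends only on $z_1,\dots,z_{k-1}$.

*Step 3: sensitivity of the order parameter.* During a test with $z=z_k$, let $x$ and $y_\pm$ be the displacements of oscillator $0$ and of the two classes of leaves. They start at zero and satisfy

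$$
\dot x=-\sum_\pm\frac{1\pm z}2\sin(y_\pm-x),\qquad
\dot y_\pm=\pm(\dot\alpha-\sin\alpha)+\sin(y_\pm-x).
$$

Write $Y=(x,y_+,y_-)$. Differentiating in $z\in[-1,1]$ gives, in the maximum norm,

$$
\|\partial_z\dot Y\|\le2\|\partial_zY\|+1,\qquad
\|\partial_z^2\dot Y\|\le2\|\partial_z^2Y\|+4\|\partial_zY\|^2+4\|\partial_zY\| .
$$

Therefore

$$
\|\partial_zY\|\le\tfrac12(e^{2u}-1),\qquad\|\partial_z^2Y\|\le\tfrac12e^{4u}.
\tag{15}
$$

At $z=0$, we have $Y=(0,\alpha,-\alpha)$ and $\partial_zY=(\xi,\eta,\eta)$, where

$$
\dot\xi=-\sin\alpha-(\eta-\xi)\cos\alpha,\qquad\dot\eta=(\eta-\xi)\cos\alpha .
$$

Since $0\le\alpha\le1$, the quantities $\eta-\xi$, $\eta$ and $-\xi$ are nonnegative. At $u=1$, we have $\eta-\xi\ge\int_0^1\sin\alpha\ge\frac12\sin1>0.4$. From then on, $\eta-\xi$ grows exponentially at rate $2$. Hence

$$
\eta(\tau)\ge0.2\,(e^{2(\tau-1)}-1)\ge e^{2\tau}/50 .
$$

The order parameter at the end of the test is $\rho(z)=|Z(z)|$, where

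$$
NZ=e^{\mathrm ix}-\tfrac12N_1(e^{\mathrm iy_+}+e^{\mathrm iy_-})+\mathrm iN_2 .
$$

Here $NZ(0)=1-N_1+\mathrm iN_2$ and $NZ'(0)=\mathrm i(\xi-N_1\eta)$. As $|Z|\le1$,

$$
|\rho'(0)|=\frac{N_2(N_1\eta-\xi)}{N^2|Z(0)|}\ge\frac{\eta}{16}\ge\frac{e^{2\tau}}{800}.
\tag{16}
$$

By (15), $|Z'|\le\frac12e^{2\tau}$ and $|Z''|\le\frac34e^{4\tau}$. Also $|Z(0)|\ge1/4$. For $|z|\le e^{-2\tau}/4$, it follows that $|Z|\ge1/8$ and

$$
|\rho''|\le|Z''|+|Z'|^2/|Z|\le3e^{4\tau}.
\tag{17}
$$

*Step 4: success requires guessing $z_k$.* Put $U_k=\sqrt P\,z_k$. Fix the random seed of the scheme and an offset in $[0,1)$. Consider a failure at that offset in the idle stage of block $k$.

The weights $\mu_j$ leave the equations together with oscillator $0$. By Step 2, the repaired order parameter $\hat R_k$ at the end of the test is therefore a function of $U_1,\dots,U_{k-1}$.

If $|U_k|\le2$, then (14) gives $|z_k|\le4\delta e^{-2\tau}/c_1\le e^{-2\tau}/4$. By (17),

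$$
|\rho(z_k)-\rho(0)-\rho'(0)z_k|\le24\delta^2/c_1^2\le\delta .
$$

If the failure time is also not bad, then $|\hat R_k-\rho(0)-\rho'(0)z_k|\le2\delta$. By (16), this places $U_k$ in an interval $I_k$ of length $3200c_1=e^{-5}$, determined by $U_1,\dots,U_{k-1}$.

*Step 5: most guesses fail.* The vector $U$ is an orthogonal image of $\beta$. Its differential entropy is therefore $Q\ln2$, and $\mathbb EU_k^2=1/3$.

Let $\psi_k$ be the equal mixture of the uniform density on $I_k$ and the standard normal density. Entropy is at most cross-entropy [18], so the conditional entropy of $U_k$ given $U_1,\dots,U_{k-1}$ is at most

$$
\mathbb E[-\ln\psi_k(U_k)]\le\ln2-5\Pr(U_k\in I_k)+\tfrac12\ln2\pi+\tfrac16 .
$$

Summing by the chain rule gives $\sum_k\Pr(U_k\in I_k)\le0.22\,Q$. Chebyshev's inequality gives $\Pr(|U_k|>2)\le1/12$. On average, at least $2Q/3$ of the $Q$ failure times are thus bad.

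Integrate over the offset and the seed. Some $\beta$ then has bad times of expected length at least $2Q/3$. By (14), $Q\ge c_1^2e^{4\tau}\log_2N/(8\delta^2)$, which proves (13). ∎

Step 4 also applies to a failure anywhere in block $k-1$. For some network of this family, a failure time uniform on $[0,L]$, with $L=Q(T+1/K)$, therefore has horizon at most $2T+1/K$ with probability at least $2/3-1/Q$. The logarithmic dependence on $L$ in (12) is thus unavoidable even for typical failures.

### D. Impacts of instability and of the number of substitutions

The rate $2K$ is attained in Theorem 2, but a given network may be far less unstable. This does not automatically help, because a readout can fit the record while having a more unstable Jacobian than the true oscillator. We prevent this with additional linear constraints.

Work in setting (a). Suppose that the propagator $\Psi$ of the linearization of (1) along the original orbit, and the input that any oscillator receives from $F$, satisfy

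$$
\|\Psi(s,u)\|_\infty\le Ce^{\Lambda(s-u)}\quad(0\le u\le s),\qquad \max_j\sum_{i\in F}k_{ji}\le\kappa,
\tag{18}
$$

with known $C\ge1$, $\Lambda\ge0$ and $\kappa$. Put $\Lambda_0=\Lambda+C\kappa$. To the definition of $\mathcal W(t)$, add, for $i\in F$ and $0\le u\le s\le t$,

$$
\sum_{j\in F}\hat k_{ij}\le\kappa,\qquad
\int_u^s\partial_{x_i}f_i(\tilde\theta(s');w)\,ds'\le\ln C+(\Lambda_0+2KM\sigma)(s-u).
\tag{19}
$$

**Theorem 3.** *Suppose that $\vartheta=(\kappa/K+3M\delta)^{1/2}\le1$, and let $\lambda=\Lambda+3CK\vartheta$. If $2C(1+7K/\lambda)\sigma e^{\lambda T}\le\delta$, then all phase errors remain below $\delta$ on $[t,t+T]$ for every $t$ outside a bounded set of length at most*

$$
\frac{n\ell}{\delta^2}\Big(\frac{2\pi C^2V^2}{\lambda^3}e^{2\lambda T}+2T\Big).
\tag{20}
$$

*Proof.* Let $J$ be the true Jacobian. Delete its off-diagonal entries in the columns of $F$. This perturbation has norm at most $\kappa$, so Grönwall's inequality bounds the new propagator by $Ce^{\Lambda_0(s-u)}$.

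The new matrix is block triangular. Its diagonal blocks are the healthy block of $J$ and the scalars $J_{ii}$, $i\in F$, so their propagators obey the same bound. Measurement errors change $\partial_{x_i}f_i$ by at most $2KM\sigma$. Hence $w^*$ satisfies (19). The sets $\mathcal W(t)$ remain nonempty, compact, convex and nested, and Lemmas 1 and 2 still apply.

Discard the times at which $CX(t)\ge\delta/2$ or $2\Delta(t,T)\ge\delta^2$. They form a bounded set, whose length is at most (20) by (8) and (9).

At any other time, (7) gives $\|p_i(t)-p_i(t+T)\|_1<\delta$. The readout $w(t+T)$ satisfies (19) through time $t+T$. Passing from it to $w(t)$, and from $\tilde\theta$ to $\theta$, changes the integrand by at most $K\delta+2KM\sigma$. Since $\sigma\le\delta/2$,

$$
\Lambda_0+4KM\sigma+K\delta\le\Lambda_1:=\Lambda+CK\vartheta^2 .
$$

The scalar propagator of $\partial_{x_i}f_i(\theta;w(t))$ is therefore at most $Ce^{\Lambda_1(s-u)}$ on $[t,t+T]$.

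Let $E$ be the larger of $\max_{i\in F}|e_i|$ and $\vartheta^{-1}\max_{j\notin F}|e_j|$. Expand the repaired equations about $\theta$. While $E\le\delta$, each Taylor remainder is at most $2KM\delta E$, and the linear input from other substitutes is at most $\kappa E$. These sum to at most $K\vartheta^2E$. A substitute also receives $r_i$, and at most $K\vartheta E$ from the healthy oscillators. Variation of constants in the diagonal blocks gives

$$
E(u)\le C\sigma e^{\Lambda_1u}+C\int_0^ue^{\Lambda_1(u-s)}\big[2K\vartheta E(s)+\|r(s)\|\big]ds .
$$

Because $\Lambda_1+2CK\vartheta\le\lambda$, Grönwall's inequality and Lemma 1 yield

$$
E(u)\le C(1+7K/\lambda)\sigma e^{\lambda T}+CX(t)<\delta .
$$

By continuity, $E$ never reaches $\delta$ on $[0,T]$. ∎

For the classical Kuramoto model, we may take $\kappa=nK/N$, so

$$
\lambda=\Lambda+3CK\sqrt{n/N+3\delta}.
$$

When the second term is small, the machine guarantees a rate close to that of the original network, without identifying the network. Note that (18) is a uniform bound. It is stronger than a bound on the asymptotic Lyapunov exponent, and $C$ may depend on $N$.

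### E. Sustainability of functional networks

Reference [5] also finds numerically that most links defined by thresholding pairwise correlations survive substitution. With ideal data, our machine preserves all of them.

**Proposition.** *Let $h=0$ and $\sigma=0$. In each setting, for every $F$ and every failure time $t>0$, the repaired orbit equals the original orbit forever. Every functional network computed from the orbit is therefore unchanged.*

*Proof.* The function $s\mapsto f_i(\theta(s);w(t))-\dot\theta_i(s)$ is real analytic, and vanishes on $[0,t]$ by (5). It therefore vanishes identically. The original orbit solves the repaired equations with the same initial state, and that solution is unique. ∎

This elementary fact relies on analytic continuation, and Theorem 1 is its counterpart for noisy or forced systems. It also shows that the forcing in Theorem 2 cannot be dropped while the record is exact.

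## V. Discussions and conclusion

These results go beyond the simulations of Ref. [5] in three ways. Frequencies and neighbor lists are no longer inputs. Arbitrary heterogeneous networks and any number of failures are covered by a proved horizon. For one failure, the total length of bad failure times is optimal up to a constant among all schemes.

The entropy argument is inherited from online learning and information projection [13,17], and binary-string and Hadamard constructions are familiar from lower bounds in online learning [12,13]. What is new here is the bound for a frozen model in closed loop over all failure times, its matching lower bound within a Kuramoto network, and the transfer of a stability constraint from the past to the future in Theorem 3.

The results have limitations. Our machine assumes that oscillators interact through phase differences, and it is trained by a convex program. The upper bounds therefore do not describe the random, ridge-trained RC of Ref. [5]. In settings (a) and (b), the units and training rule are common to all substitutes, but each has its own readout. The constants are worst-case ones, and (12) gives no useful horizon at the record length and tolerance of Ref. [5], so we claim no numerical improvement on that experiment. The optimal bound for unforced networks with noisy records remains open, as does the optimal dependence on $n$.

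In summary, a network can be sustained without being identified. Beyond the measurement error, a substitute can go wrong only when further observation would have lowered the entropy of its readout or moved its frequency estimate. The total room for such changes is of order $\ln N$ per oscillator, and this bounds the time during which a failure can be harmful.
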